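# Langevin simulated annealing: the exact cooling criterion and the optimal rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study simulated annealing for a Morse potential on $\mathbb R^d$, using overdamped or kinetic Langevin dynamics, in continuous or discrete time. We prove that a nonincreasing temperature $\varepsilon_t\to0$ finds the global minimum if and only if $\int^\infty e^{-D/\varepsilon_t}dt=\infty$, where $D$ is the critical depth. We find the exact error exponent of logarithmic cooling and show that a small constant step size suffices for convergence. When the global minimizer is unique, we determine the best error exponent over all nonincreasing schedules. It is attained by a geometric schedule that uses no information about the potential. Neither momentum nor the choice of integrator changes the criterion or the limiting exponents.

## 1. Results

### 1.1 Setting

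Let $U\in C^\infty(\mathbb R^d)$ with $\min U=0$. We assume that:

- $\nabla^2U$ and $\nabla^3U$ are bounded, and $x\cdot\nabla U(x)\ge c|x|^2-C$;
- all critical points are nondegenerate;
- some local minimum is not global.

Critical values and barrier heights may coincide. We consider two dynamics:

- **overdamped:** $z=x$, $H=U$, $b=-\nabla U$, $\Sigma=I_d$;
- **kinetic**, with friction $\gamma>0$: $z=(x,y)$, $H=U+|y|^2/2$, $b=(y,-\nabla U-\gamma y)$, $\Sigma=(0,\sqrt\gamma I_d)^{\mathsf T}$.

Take a deterministic time grid that starts at $0$ and tends to infinity. Let $\underline t$ be the last grid time $\le t$, and let $h_t$ be the length of the step containing $t$. The annealing process $Z$, whose position component is $X$, solves
$$dZ_t=\big[b(Z_t)+b_1(Z_{\underline t})-b_1(Z_t)\big]dt+\sqrt{2\varepsilon_t}\,\Sigma\,dB_t .\tag{1}$$
There are three choices of $b_1$:

- $b_1=0$ gives the **diffusion**. Then every time counts as a grid time, and $h_t=0$.
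- $b_1=b$ gives the **Euler–Maruyama scheme**.
- $b_1=(0,-\nabla U)$ gives the kinetic **frozen-force scheme** studied by He, Tan and Wu [HTW].

The schedule $\varepsilon_t=1/\beta_t$ is deterministic, positive, measurable and bounded, and $Z_0$ is deterministic. All steps are at most a small constant $h_0(U,\gamma)\le1$. Limits in $t$ are taken along grid times.

Let $m_i$, $i\in I$, be the local minimizers. Put $u_i=U(m_i)$ and $I_0=\{i:u_i=0\}$. Let $S_{ij}$ be the infimum of $\max U$ over paths from $m_i$ to $m_j$, and put $S(i,F)=\min_{j\in F}S_{ij}$. The *depth* of $i\notin I_0$ is
$$D_i=S(i,\{j:u_j<u_i\})-u_i,$$
and $D_i=\infty$ for $i\in I_0$. Define
$$D=\max_{i\notin I_0}D_i,\qquad \alpha=\min_{i\notin I_0}\frac{u_i}{D_i},\qquad u_*=\min_{i\notin I_0}u_i .$$
Let $v_*$ be the least positive critical value of $U$.

### 1.2 Theorems

Each theorem holds for both dynamics and for every applicable choice of $b_1$.

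**Theorem 1 (exact criterion).** *Let $\varepsilon_t$ be nonincreasing with limit $0$, and let $h_t=O(\varepsilon_t)$. Then $U(X_t)\to0$ in probability if and only if*
$$\int_0^\infty e^{-D/\varepsilon_t}\,dt=\infty .$$
*If the integral is finite, then $\liminf_t\mathbb P(U(X_t)\ge u_*)>0$.*

No regularity of the schedule is assumed. The critical schedule $\varepsilon_t=D/\log t$ succeeds. More finely, $\varepsilon_t=D/(\log t+a\log\log t)$ succeeds exactly when $a\le1$.

**Theorem 2 (logarithmic cooling).** *For every $\bar\delta>0$ there is $C=C(U,\gamma,\bar\delta)$ with the following property. Suppose that $\varepsilon_t\log t\to E$, that $\bar h:=\limsup h_t\le1/C$, and that $E>D+C\bar h$. Then $U(X_t)\to0$ in probability, and for $0<\delta\le\bar\delta$,*
$$\mathbb P(U(X_t)>\delta)\le t^{-(\delta-C\bar h)/E+o(1)} .$$
*If also $\delta+C\bar h<v_*$, this probability is at least $t^{-(\delta+C\bar h)/E-o(1)}$.*

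So a small constant step suffices for convergence. If $h_t\to0$, however slowly, the exponent is exactly $\delta/E$ for $\delta<v_*$.

**Theorem 3 (optimal cooling).** *There is $C=C(U,\gamma)$ with the following property. Fix $0<\delta<u_*$ and $h\le1/C$. Let the horizon $T$ be a grid time, and let all steps be at most $h$.*

*(i) For the geometric schedule $\varepsilon_t=(\log T)^{-2\underline t/T}$ and any fixed $Z_0$,*
$$\mathbb P(U(X_T)>\delta)\le T^{-\alpha+Ch+o(1)} .$$

*(ii) Suppose the global minimizer is unique, and fix $\bar\varepsilon>0$. Start at rest at a minimum $m_i$ with $u_i/D_i=\alpha$. Then for every nonincreasing schedule with values in $(0,\bar\varepsilon]$,*
$$\mathbb P(U(X_T)>\delta)\ge T^{-\alpha-Ch-o(1)} .$$

*The terms $o(1)$ tend to $0$ as $T\to\infty$, uniformly over grids and, in (ii), over schedules.*

With $k$ gradient evaluations and steps of size $1/\log k$, the optimal worst-case failure probability is therefore $k^{-\alpha+o(1)}$. Since $\alpha\ge u_*/D>\delta/E$, this is strictly better than logarithmic cooling. The exponent also does not deteriorate as $\delta\to0$.

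### 1.3 What was known

**Finite state spaces.** Here the criterion of Theorem 1 is Hajek's theorem [Ha]; see also [Ts, CK]. The optimal exponent and the efficiency of geometric schedules are due to Catoni [Ca]; see also [Tr]. Theorems 1 and 3 are the Langevin counterparts of these results.

**Convergence.** For $\varepsilon_t=E/\log t$, success above the critical constant and failure below it were proved for overdamped diffusions by Holley, Kusuoka and Stroock [HKS]; see also [CHS, Mi]. The kinetic case is due to Monmarché [Mo2] and Journel–Monmarché [JM]. These theorems do not decide the critical case or give a criterion for general schedules.

Integral tests are known for a one-dimensional velocity-jump process [Mo1]. They are also known for crossings between two global wells of an overdamped diffusion, under an explicit family of schedules [WZ2].

**Rates.** The best kinetic bound I know has exponent
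$$\min\{\delta/E,\ (1-E_*/E)/2\},\qquad E>E_*,$$
where $E_*\ge D$, with equality if the global minimizer is unique [Mo2, HTW]. The same form of exponent was obtained for third-order dynamics in [WZ1].

For the overdamped diffusion, Márquez [Ma] proved a large deviation principle for $U(X_t)$, and I claim no novelty for Theorem 2 in that case. Wang and Zhu [WZ2] obtain the exponent $\delta/E$ for overdamped dynamics when every well contains a global minimizer, which may be degenerate.

**Discretization.** The rates in [TWZ, HTW, WZ1, WZ2] need steps that decay like a power of $t$. This reduces the exponent measured in iterations. For example, [HTW] requires $h_t=O(t^{-1/2})$, which multiplies the exponent by $2/3$, and it leaves the kinetic Euler scheme open.

To my knowledge, Theorems 1 and 3 are new for both dynamics. Theorem 2 is new for the kinetic diffusion and for the schemes.

Several of the cited papers allow weaker growth or nondegeneracy conditions than ours. Theorem 3(ii) concerns the final state of a single run; restarted methods can do better [KM].

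### 1.4 Method

Entropy methods compare discretization errors with an exponentially small spectral gap. We instead compare (1) with a constant-temperature diffusion *multiplicatively*, on time windows of length $O(\beta)$. Steps of size $\kappa$, or relative temperature changes of size $\kappa$, alter transition probabilities by a factor $e^{O(\kappa\beta)}$. This factor is bounded when $\kappa=O(1/\beta)$.

In the spirit of Freidlin and Wentzell [FW], we then pass to a process on $I$. It is not Markov, and we analyze it by balancing flows across cuts, an idea used for finite chains in [CK].

**Conventions.** Constants $c,C>0$ depend only on $U,\gamma,\bar\delta$ unless stated otherwise. Take $\bar\delta=1$ for Theorems 1 and 3. The parameter $\beta$ is always large. Put
$$\Lambda=2(1+\alpha)\Big(1+\max_{i,j}S_{ij}\Big)+\bar\delta .$$
A *visit* to a set always takes place at a grid time. We use the Markov property of $Z$ at grid-valued stopping times. For sets indexed by $I$ we write $N_F=\bigcup_{i\in F}N_i$, and so on.

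A *cut* is a nonempty proper subset $A\subset I$, and $S_A=\min_{i\in A,\,j\notin A}S_{ij}$. We often use the ultrametric inequality $S_{ik}\le\max(S_{ij},S_{jk})$.

## 2. Short-time estimates

Let $z_i$ be $m_i$ in the overdamped case and $(m_i,0)$ in the kinetic case. Put $W=U$ in the first case. In the second, put $W=H+\eta_0\,y\cdot\nabla U$ with $\eta_0>0$ small, so that
$$b\cdot\nabla W=-\gamma|y|^2+\eta_0\big(y^{\mathsf T}\nabla^2U\,y-|\nabla U|^2-\gamma\,y\cdot\nabla U\big).$$
Since $|\nabla U|^2\le CU$, in both cases
$$W\ge H/2,\qquad b\cdot\nabla W\le-c|b|^2,\qquad|\nabla W|\le C|b|,\qquad|b|^2\ge cW-C .$$
Fix disjoint closed balls $V_i$ centered at $z_i$ on which
$$W-u_i\asymp|z-z_i|^2\asymp|b|^2\qquad\text{and}\qquad u_i\le U<\min_{j\ne i}S_{ij}.$$

A *grid interval* is an interval whose endpoints are grid times. A *block* is a grid interval of length in $[1,3]$. Every grid interval of length at least $1$ can be cut into blocks.

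The letter $\zeta$ denotes a nonnegative random variable with $\mathbb E[e^{c\zeta}\mid\mathcal F_s]\le2$, where $s$ is the start of the interval under consideration. One example is the squared supremum of a continuous martingale that starts at $0$ and has bounded bracket. By Jensen's inequality, weighted sums of such variables, with bounded total weight, are again of this type.

Let $[s,t]$ be a block on which $\varepsilon_u\le\varepsilon$, and put $\Xi_u=\int_s^u\sqrt{2\varepsilon_v}\,\Sigma\,dB_v$. Then, with $\varepsilon\zeta=C\sup|\Xi|^2$,
$$\sup_{[s,t]}|Z_u-Z_s|^2\le C|b(Z_s)|^2+\varepsilon\zeta,\qquad W(Z_t)\le W(Z_s)-c|b(Z_s)|^2+\varepsilon\zeta .\tag{2}$$

The first bound is Grönwall's inequality. For the second, let $\psi$ be the flow of $b$. For $u\le3$ we have $|b(\psi_uz)|\asymp|b(z)|$, so $W(\psi_{t-s}z)\le W(z)-c|b(z)|^2$. Grönwall's inequality also gives
$$|Z_t-\psi_{t-s}Z_s|\le C\big(h_0|b(Z_s)|+\sup|\Xi|\big).$$
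Now use $W(z+v)\le W(z)+C(|b(z)|+|v|)|v|$ and take $h_0$ small.

Iterating (2) over a grid interval $[s,t]$ of length at least $1$, on which $\varepsilon_u\le\varepsilon$, gives
$$W(Z_t)\le e^{-c(t-s)}W(Z_s)+C+\varepsilon\zeta .\tag{3}$$

We need four more neighborhoods of $z_i$. For a small constant $w$ and a large constant $\varrho$, put
$$N_i=\{z\in V_i:W\le u_i+w\},\qquad N_i'=\{z\in V_i:W\le u_i+w/2\},$$
$$Q_i=\{z:|z-z_i|\le\varrho/\sqrt\beta\}.$$
Let $O_i\subset N_i'$ be a fixed ball centered at $z_i$. We call $Q_i$ the *core*, and write $2Q_i$ for the ball of twice the radius. Thus
$$2Q_i\subset O_i\subset N_i'\subset N_i\subset V_i .$$

**Lemma 4 (local stability).** *Let $[s,t]$ be a grid interval of length at least $1$ on which $\varepsilon_u\le2/\beta$, and let $Z_s\in N_i$.*

*(a) Outside an event of probability $2(t-s)e^{-c\beta}$, the path stays in $V_i$, $Z_t\in N_i$, and $W(Z_t)-u_i\le e^{-c(t-s)}+\zeta/\beta$. The same holds with $N_i'$ in place of $N_i$.*

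*(b) Suppose $\beta\le t-s\le\beta^2$. Then $\mathbb P(Z_t\in Q_i)\ge1/2$. With probability at least $1-e^{-c\beta}$, the path visits $Q_i$ by time $s+\beta$, before leaving $V_i$.*

*Proof.* Suppose a block starts in $N_i$ and has $\varepsilon\zeta\le cw$. The latter fails with probability at most $2e^{-c\beta}$. By (2), the path stays in $V_i$, and $W-u_i$ is replaced by at most $(1-c)(W-u_i)+\varepsilon\zeta\le w$. Iteration gives (a), and the same argument works for $N_i'$. For large $\varrho$, (a) implies the first claim of (b).

Now work on the good event of (a), and suppose no block endpoint in $[s,s+\beta]$ lies in $Q_i$. Summing (2) over these blocks, of which there are between $\beta/4$ and $\beta$, gives $\sum\zeta\ge(c\varrho^2-C)\beta$. For large $\varrho$ this has probability at most $e^{-\beta}$. ∎

**Lemma 5 (accessibility).** *Assume $\varepsilon_u\le\bar\varepsilon$, and let $s,t$ be grid times.*

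*(a) If $Z_s\in N_i$ and $1\le t-s\le t_2$, then $\mathbb P(Z_t\in N_i)\ge p(\bar\varepsilon,t_2)>0$.*

*(b) There is $t_1=t_1(\bar\varepsilon,Z_0)$ such that, if $t\ge t_1$ and $\varepsilon_u\ge\underline\varepsilon>0$ on $[0,t]$, then $\mathbb P(Z_t\in N_i)\ge p(\underline\varepsilon,\bar\varepsilon,Z_0)>0$.*

*Proof.* On each block, $\sup|\Xi|$ is smaller than any given constant with probability bounded below. This gives (a), as in Lemma 4.

For (b), (3) bounds $W(Z_u)$ in probability, uniformly in $u$. By (2), a bounded number of blocks with small noise then brings $W$ below a constant depending only on $U$ and $\gamma$.

From there, a bounded control $\Sigma v_u$ steers $\dot z=b(z)+\Sigma v_u$ to $z_i$ in one block. To find it, take $x$ affine in time in the overdamped case, and cubic in the kinetic case. By the Cameron–Martin formula, $\Xi$ stays within $\eta$ of $\int\Sigma v$ with probability bounded below. On this event, Grönwall's inequality gives $|Z_t-z_i|\le C(h_0+\eta)$. Take $h_0$ and $\eta$ small. ∎

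## 3. The diffusion at constant temperature

Let $\mathbf P_z$ and $P_t$ be the law and semigroup of the diffusion at temperature $1/\beta$. Let $\nu\in\{d,2d\}$ be the dimension of $z$, and put
$$\pi(dz)=\beta^{\nu/2}e^{-\beta H(z)}dz .$$
This measure is invariant, has total mass $\asymp1$, and satisfies $\pi(Q_i)\asymp e^{-\beta u_i}$. The law $\mathbf P_\pi=\int\mathbf P_z\,\pi(dz)$ is invariant under time reversal combined with the velocity flip $\Theta$. In the overdamped case $\Theta$ is the identity. All norms are in $L^2(\pi)$.

We use the following case of [DM, Theorem 1.1]. Consider an equation of either of our two forms, with Lipschitz drift and unit temperature. At a fixed time $t_0>0$, its transition density lies between
$$C^{-1}e^{-C|\psi_{t_0}z-z'|^2}\qquad\text{and}\qquad Ce^{-|\psi_{t_0}z-z'|^2/C}.$$
Here $C$ depends only on $t_0,d,\gamma$ and the Lipschitz constant.

The change of variables $z\mapsto\sqrt\beta(z-z_i)$ produces unit temperature and preserves the Lipschitz constant. Hence our density satisfies $p_{t_0}\le C\beta^{\nu/2}$ everywhere, and $p_1\ge c\beta^{\nu/2}$ on $2Q_i\times2Q_i$. Time reversal gives $p_t(z,z')=e^{\beta(H(z)-H(z'))}p_t(\Theta z',\Theta z)$. Together with invariance, this yields
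$$P_t(z,\cdot)\le C_{t_0}e^{\beta H(z)}\pi\quad(t\ge t_0),\qquad P_1(z,\cdot)\ge ce^{\beta u_i}\pi|_{Q_i}\quad(z\in2Q_i).\tag{4}$$

For bounded measurable $f$ we also have
$$\beta^{-1}\|\nabla P_1f\|^2\le C\big(\|f\|^2-\|P_1f\|^2\big).\tag{5}$$
This follows from a standard coupling; compare [GW]. Add to the path a deterministic perturbation equal to $v$ at time $0$ and to $0$ at time $1$. Take it affine in the overdamped case, and of the form $(q,q')$ with $q$ cubic in the kinetic case. The extra drift lies in the range of $\Sigma$ and is $O(|v|)$.

By Girsanov's theorem, $P_1f(z+v)=\mathbf E_z[f(Z_1)R]$, where $\mathbf ER=1$ and $\mathbf ER^2\le e^{C\beta|v|^2}$. Cauchy–Schwarz gives $|\nabla P_1f|^2\le C\beta\,(P_1f^2-(P_1f)^2)$. Integrating against $\pi$ gives (5).

**Lemma 6 (geometry).** *Let $i\ne j$ and $S=S_{ij}$. Then $S$ is a critical value, and the following hold.*

*(a) There is a $2\sqrt\beta$-Lipschitz function $\phi(x)\in[0,1]$ that equals $0$ on $V_i$ and $1$ on $V_j$. It is locally constant off a closed set $\Gamma$ with $\pi(x\in\Gamma)\le Ce^{-\beta S}$.*

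*(b) If $f$ is Lipschitz, $f\ge3/4$ on $Q_i$, and $f\le1/4$ on $Q_j$, then $\|\nabla f\|^2\ge c\beta e^{-\beta S}$.*

*Proof.* The points $m_i,m_j$ lie in different components of $\{U<S\}$ and in the same component of $\{U\le S\}$. By the Morse lemma, $\{U\le S\}$ consists of the closures of the finitely many components of $\{U<S\}$, together with finitely many isolated points. Two such closures can meet only at saddles of index one. Near such a saddle there are coordinates in which $U=S-x_1^2+|x'|^2$, and the two closures are the cones $\{\pm x_1\ge|x'|\}$. In particular, $S$ is a critical value.

(a) Let $K_1$ be the closure of the component containing $m_i$. Let $K_2$ be the closure of $\{U\le S\}\setminus K_1$. With $d_k=\operatorname{dist}(\cdot,K_k)$, put
$$\phi=\min\{1,\sqrt\beta\,(d_1-d_2)_+\},\qquad\Gamma=\{0\le d_1-d_2\le\beta^{-1/2}\}.$$
Only the bound on $\Gamma$ needs proof.

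Near a saddle $p\in K_1\cap K_2$ we have $d_1+d_2\ge c|x-p|$. So for $x\in\Gamma$, either $|x-p|\le C\beta^{-1/2}$, or $\operatorname{dist}(x,\{U\le S\})=d_2\ge c|x-p|$. In the second case $|x'|-|x_1|\ge c|x-p|$. In both cases,
$$U(x)\ge S+c|x-p|^2-C/\beta .$$
Away from these saddles, $d_1+d_2\ge c$, so $U\ge S+c$ on $\Gamma$. Integration gives the bound.

(b) Join $m_i$ to $m_j$ by a unit-speed polygonal path $\omega$, independent of $\beta$. Choose it to lie in $\{U<S\}$ except at finitely many saddles, which it crosses along the negative eigendirection. Give it zero velocity component in the kinetic case.

Let $r(s)$ be the parameter distance to the nearest crossing. Then $U(\omega_s)\le S-cr(s)^2$ and $|\nabla U(\omega_s)|\le Cr(s)$. So for $|v|\le\beta^{-1/2}$ we have $H(\omega_s+v)\le S-cr(s)^2+C/\beta$, and hence
$$\int e^{\beta H(\omega_s+v)}ds\le C\beta^{-1/2}e^{\beta S}.$$
The function $f$ varies by at least $1/2$ along $\omega+v$. By Cauchy–Schwarz, for almost every such $v$,
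$$\int\big(|\nabla f|^2e^{-\beta H}\big)(\omega_s+v)\,ds\ge c\beta^{1/2}e^{-\beta S}.$$
Integrate over $v$, which ranges over a ball of volume $\asymp\beta^{-\nu/2}$. For each $z$, the set $\{s:|\omega_s-z|\le\beta^{-1/2}\}$ has measure $O(\beta^{-1/2})$. This gives (b). ∎

**Lemma 7 (transitions, up to constants).** *Put $O=O_I$.*

*(a) The event $\{Z_k\notin O\text{ for }k=1,\dots,m\}$ has $\mathbf P_\pi$-measure at most $Ce^{-cm}$, and $\mathbf P_z$-probability at most $Ce^{\beta H(z)-cm}$.*

*(b) For $i\ne j$, $z\in2Q_i$ and $t\ge1$,*
$$\mathbf P_z(Z\text{ hits }O_j\text{ by time }t)\le Ct\,e^{-\beta(S_{ij}-u_i)} .$$

*(c) There is a constant $M_0$ with the following property. For each cut $A$ there are $i\in A$ and $j\notin A$, depending only on $A$ and $\beta$, such that $S_{ij}=S_A$ and*
$$\mathbf P_z(Z_t\in N_j')\ge ct\,e^{-\beta(S_{ij}-u_i)}\qquad(z\in2Q_i,\ M_0\beta\le t\le\beta^2).$$

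*Proof.* (a) Let $f$ be bounded and Lipschitz, and let $v$ be a smooth Lipschitz vector field. Expanding $\|\nabla f-\beta fv\|^2\ge0$ and integrating by parts gives
$$\beta^{-1}\|\nabla f\|^2\ge\int f^2\big[\beta\,v\cdot(\nabla H-v)-\operatorname{div}v\big]d\pi .$$
Take $v=\Psi\nabla H$, where $\Psi$ is a smooth symmetric matrix field with $\eta\le\Psi\le1-\eta$, constant outside a compact set. At each critical point that is not a minimum, let $\Psi$ equal $1-\eta$ on one negative eigendirection of $\nabla^2H$, and $\eta$ on its orthogonal complement. For small $\eta$, we have $\operatorname{div}v<0$ at these points.

Since $v\cdot(\nabla H-v)\ge\eta(1-\eta)|\nabla H|^2$, the bracket is at least $c$ off $O$ and at least $-C$ on $O$. Therefore
$$\|f\|^2\le C\beta^{-1}\|\nabla f\|^2+C\|1_Of\|^2 .$$
Apply this to $P_1f$ and use (5):
$$\|1_{O^c}P_1f\|^2\le\|P_1f\|^2\le C\big(\|f\|^2-\|1_{O^c}P_1f\|^2\big).$$
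So $1_{O^c}P_1$ has operator norm at most $e^{-c}$. This proves the first bound, and (4) gives the second.

(b) We first show that
$$\mathbf P_\pi(Z_0\in O_i,\ Z\text{ hits }O_j\text{ by time }t)\le Cte^{-\beta S_{ij}}.\tag{6}$$
On this event, $\phi(X)$ goes from $0$ to $1$. In the kinetic case this forces $2\sqrt\beta\int_0^t1_\Gamma(X_s)|Y_s|\,ds\ge1$. The $\mathbf P_\pi$-integral of the left side is at most $Ct\,\pi(x\in\Gamma)$, which gives (6).

In the overdamped case, use the forward–backward martingale decomposition [LZ]:
$$2\big(\phi(X_s)-\phi(X_0)\big)=\mathcal M_s-\big(\tilde{\mathcal M}_t-\tilde{\mathcal M}_{t-s}\big).$$
Both martingales have second moment $2t\beta^{-1}\|\nabla\phi\|^2\le8t\,\pi(x\in\Gamma)$ at time $t$. Doob's inequality gives (6).

From $2Q_i$, the probability of leaving $O_i$ by a small time $t_0$ is at most $Ce^{-c\beta/t_0}$. Fix $t_0$ so that this is below $e^{-\Lambda\beta}$. Then (b) follows from (4) at time $t_0$ and (6).

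(c) Let $f(z)$ be the probability that the sequence $Z_0,Z_1,\dots$ first enters $O$ in $O_A$. Then $f=P_1f$ off $O$, so
$$\langle f,f-P_1f\rangle=\mathbf P_\pi(Z_0\in O_A,\text{ the first return to }O\text{ is in }O_{A^c}),$$
where returns are counted at integer times. Also,
$$2\langle f,f-P_1f\rangle=\|f\|^2-\|P_1f\|^2+\|f-P_1f\|^2 .$$
By (2), $P_1f\ge3/4$ on $Q_A$ and $P_1f\le1/4$ on $Q_{A^c}$. So (5) and Lemma 6(b) give $\langle f,f-P_1f\rangle\ge ce^{-\beta S_A}$.

By (a), returns later than $M_0\beta/4$ are negligible if $M_0$ is large. Hence some pair $i\in A$, $j\notin A$ satisfies
$$\mathbf P_\pi(Z_0\in O_i,\text{ the first return is in }O_j\text{ and occurs by time }M_0\beta/4)\ge ce^{-\beta S_A}.$$
By (6), this forces $S_{ij}=S_A$ for large $\beta$.

For an integer $k\in[t/4,t/2]$, let $\mathcal E_k$ be the event that:

- $Z_0\in Q_i$;
- the event just displayed occurs starting from time $k$;
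- after that return, the path stays in $V_j$ up to time $t-1$, and $Z_{t-1}\in N_j'$.

By time reversal and Lemma 4(b), the first condition has probability at least $1/2$ given any value of $Z_k$ in $O_i$. By Lemma 4(a), the third has conditional probability at least $1/2$. So $\mathbf P_\pi(\mathcal E_k)\ge ce^{-\beta S_A}$.

These events are disjoint, because on $\mathcal E_k$ the last integer time $\le t-1$ spent in $O_i$ is $k$. Thus
$$\mathbf P_\pi(Z_0\in Q_i,\ Z_{t-1}\in N_j')\ge cte^{-\beta S_A}.$$
The second part of (4) finishes the proof. ∎

## 4. Reduction to finitely many states

Let $1/\beta\le\kappa\le\kappa_0$. The small constant $\kappa_0\le1/2$ is chosen after all the other constants. A *$(\beta,\kappa)$-interval* is a grid interval $[s,t]$ such that
$$h_u\le\kappa\quad\text{and}\quad|\beta\varepsilon_u-1|\le\kappa\qquad(s\le u<t).$$
We write $a\lesssim a'$ for $a\le e^{C\kappa\beta}a'$. Since $\kappa\beta\ge1$, this absorbs constants. When $\kappa=O(1/\beta)$, it is an inequality up to a constant.

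**Lemma 8 (transfer).** *Fix $L$; the constants in this lemma may depend on it. Let $[s,t]$ be a $(\beta,\kappa)$-interval of length in $[1,L\beta]$, and let $Z_s=z$ with $W(z)\le L$. Let $\mathcal E$ be a Borel set of paths on this interval, and let $\mathcal E^+$ be its $C\kappa$-neighborhood in the uniform norm. Then*
$$\mathbb P(Z\in\mathcal E)\lesssim\mathbf P_z(\mathcal E^+)+e^{-\Lambda\beta},\qquad\mathbf P_z(\mathcal E)\lesssim\mathbb P(Z\in\mathcal E^+)+e^{-\Lambda\beta}.$$

*Proof.* The two path laws may be mutually singular, so we correct the path before applying Girsanov's theorem. Write $dZ=b(Z)du+\sqrt{2/\beta}\,\Sigma\,dB+d\Phi$, where
$$\Phi_u=\int_s^u[b_1(Z_{\underline v})-b_1(Z_v)]\,dv+\int_s^u\big(\sqrt{2\varepsilon_v}-\sqrt{2/\beta}\big)\Sigma\,dB_v .$$

*Step 1: the size of $\Phi$.* Cut $[s,t]$ into blocks $[t_m,t_{m+1}]$. We claim that the oscillation of $\Phi$ on block $m$ is at most $C\kappa a_m$, where
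$$a_m^2=|b(Z_{t_m})|^2+\zeta_m/\beta,\qquad\zeta_m\ge1 .$$
The second integral has bracket $O(\kappa^2/\beta)$ on the block, so it satisfies this bound.

For the first integral, Itô's formula and (2) show that $b_1(Z)$ has drift $O(a_m)$, and a martingale part $\mathcal M$ with $d\langle\mathcal M\rangle\le C\,du/\beta$. The drift contributes $O(\kappa a_m)$. With $\bar v$ the next grid time after $v$, the martingale contributes, up to sign,
$$\int_{t_m}^u(\mathcal M_v-\mathcal M_{\underline v})\,dv=\int_{t_m}^u(\bar v-v)\,d\mathcal M_v-(\bar u-u)(\mathcal M_u-\mathcal M_{\underline u}).$$
This is $O(\kappa\sqrt{\zeta_m/\beta})$, after enlarging $\zeta_m$. The claim follows.

Summing (2) gives $\sum a_m^2\le C\big(L+\beta^{-1}\sum\zeta_m\big)$. There are at most $L\beta$ blocks. So $\sum a_m^2\le C$ outside an event of probability $e^{-\Lambda\beta}$.

*Step 2: the correction.* Let $\mathsf A=-I$ in the overdamped case, and $\mathsf A(x,y)=(y,-x-y)$ in the kinetic case. Then $\|e^{u\mathsf A}\|\le Ce^{-cu}$. Solve $d\chi=\mathsf A\chi\,du+d\Phi$ with $\chi_s=0$. Integration by parts on each block gives, on block $m$,
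$$|\chi|\le C\kappa\sum_{k\le m}e^{-c(m-k)}a_k .$$
So, outside the same exceptional event,
$$\sup|\chi|^2+\int_s^t|\chi|^2du<C_1\kappa^2 .$$
The process $\tilde Z=Z-\chi$ satisfies
$$d\tilde Z=b(\tilde Z)\,du+\Sigma\big(v_u\,du+\sqrt{2/\beta}\,dB\big),\qquad|v_u|\le C|\chi_u| .$$
Indeed, $b(\tilde Z+\chi)-b(\tilde Z)-\mathsf A\chi$ is $O(|\chi|)$, and in the kinetic case its position component vanishes.

*Step 3: the change of measure.* Let $Z'$ solve the last equation with $v$ switched off once $\int|\chi|^2$ reaches $C_1\kappa^2$. Then $\sup|Z-Z'|<C\kappa$ except with probability $e^{-\Lambda\beta}$.

By Girsanov's theorem, $Z'$ has law $\mathbf P_z$ under an equivalent measure $\mathbb Q$. The martingale defining $d\mathbb Q/d\mathbb P$ has bracket at most $C\kappa^2\beta$. So the $p$-th moment of either density is at most $e^{Cp^2\kappa^2\beta}$. Hölder's inequality with $p=1/\kappa$ gives
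$$\mathbb Q(\cdot)\lesssim\mathbb P(\cdot)^{1-\kappa},\qquad\mathbb P(\cdot)\lesssim\mathbb Q(\cdot)^{1-\kappa}.$$
Finally, $x^{1-\kappa}\le e^{\Lambda\kappa\beta}(x+e^{-\Lambda\beta})$ for all $x\ge0$. ∎

**Lemma 9 (capture).** *There is a constant $M\ge M_0$ with the following property. Suppose $Z$ starts a $(\beta,\kappa)$-interval of length at least $M\beta$ with $W\le\beta^2$. Then it visits a core within time $M\beta$, except with probability $e^{-2\Lambda\beta}$.*

*Proof.* By (3), there is a constant $L$ such that $\mathbb P(W(Z_u)>L)\le e^{-3\Lambda\beta}$ at each grid time $u$ at least $\beta$ after the start.

Start from a point with $W\le L$, and take a large constant $M_1$. By Lemmas 7(a) and 4(a), the constant-temperature diffusion lies in $N'_I$ after any given time in $[M_1\beta,M_1\beta+1]$, except with probability $e^{-c\beta}$. By Lemma 8, $Z$ lies in $N_I$ at such a grid time, except with probability $e^{-c\beta/2}$, if $\kappa_0$ is small. Lemma 4(b) then takes it to a core.

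So one trial of duration $O(\beta)$ fails with probability at most $e^{-c'\beta}$. Make $\lceil3\Lambda/c'\rceil$ successive trials. ∎

Put $\ell=3M\beta$, and put $q_{ij}=\beta e^{-\beta(S_{ij}-u_i)}$ for $i\ne j$.

**Proposition 10 (the label process).** *Let $[s,t]$ be a $(\beta,\kappa)$-interval with $2\ell\le t-s\le e^{\Lambda\beta}$, and let $Z_s\in2Q_l$. Put $\bar k=\lfloor(t-s)/\ell\rfloor-1$ and $\tau_0=s$. For $k\ge1$, let $\tau_k$ be the time of the first visit to a core at or after $s+k\ell$.*

*There is an $I$-valued process $(\sigma_k)_{k\ge0}$, with $\sigma_0=l$, adapted to a filtration $(\mathcal G_k)$, such that:*

**(R1)** *On $\{\sigma_k=i\}$, we have $\mathbb P(\sigma_{k+1}=j\mid\mathcal G_k)\lesssim q_{ij}$ for all $j\ne i$.*

**(R2)** *For each cut $A$, the pair $(i,j)$ of Lemma 7(c) satisfies $\mathbb P(\sigma_{k+1}=j\mid\mathcal G_k)\gtrsim q_{ij}$ on $\{\sigma_k=i\}$.*

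**(R3)** *Outside an event of probability $e^{-\Lambda\beta}$, we have $\tau_k\le s+(k+\frac12)\ell$ and $Z_{\tau_k}\in Q_{\sigma_k}$ for all $1\le k\le\bar k$.*

*Proof.* Let $\sigma_k$ be the index of the core visited at time $\tau_k$, as long as $k\le\bar k$ and the deadlines in (R3) are met. At the first missed deadline, keep the previous label. After that step, or after step $\bar k$, continue as a Markov chain with jump probabilities $q_{ij}$, using independent randomness. Let $\mathcal G_k$ contain everything observed when $\sigma_k$ is determined.

Property (R3) follows from (3), Lemma 9 and a union bound. The artificial steps clearly satisfy (R1) and (R2). It remains to check the other steps.

A jump from $i$ to $j$ requires $Z$ to go from $2Q_i$ to $Q_j$ within time $2\ell$. The $C\kappa$-neighborhood of $Q_j$ lies in $O_j$. So Lemmas 8 and 7(b) give (R1).

For (R2), let $s'$ be the first grid time at or after $s+(k+1)\ell$. Then $s'-\tau_k\in[\ell/2,\ell+1]$. The $C\kappa$-neighborhood of $N_j'$ lies in $N_j$. By Lemmas 7(c) and 8, $Z_{s'}\in N_j$ with conditional probability $\gtrsim q_{ij}$; the error $e^{-\Lambda\beta}$ is negligible. By Lemma 4(b), the next core visited is then $Q_j$, within the deadline, with probability at least $1/2$. ∎

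## 5. Estimates for the label process

This section uses only (R1) and (R2). Its estimates therefore also hold conditionally, from any stopping time. Let $\theta_F$ be the first $k\ge0$ with $\sigma_k\in F$.

For a bounded stopping time $\theta$, define
$$G(i)=\beta e^{\beta u_i}\,\mathbb E\,\#\{k<\theta:\sigma_k=i\}.$$
By (R1), the expected number of jumps $i\to j$ up to time $\theta$ is $\lesssim G(i)e^{-\beta S_{ij}}$.

**Lemma 11 (flow balance).** *For any initial law and any disjoint nonempty sets $R,F\subset I$,*
$$\min_RG\lesssim\max_FG+\max_{R\subset A\subset F^c}e^{\beta S_A}\,\mathbb P(\sigma_0\in A,\ \sigma_\theta\notin A).$$

*Proof.* For a cut $A$, the number of exits minus the number of entrances is at most the indicator of $\{\sigma_0\in A,\sigma_\theta\notin A\}$. Take expectations. Using (R2) for exits and (R1) for entrances gives
$$\min_AG\lesssim\max_{A^c}G+e^{\beta S_A}\,\mathbb P(\sigma_0\in A,\ \sigma_\theta\notin A).$$
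Apply this successively to $A=\{G\ge x\}$, where $x$ runs over the values of $G$ in $(\max_FG,\min_RG]$. There are at most $|I|$ such values. ∎

For a nonempty proper subset $F\subset I$, put
$$D(F)=\max_{i\notin F}\big(S(i,F)-u_i\big),$$
and put $D(I)=0$. Passing repeatedly to a lower minimum shows that
$$D(F)\le\max_{i\notin F}D_i\qquad\text{whenever }I_0\subset F\ne I.\tag{7}$$

The *class* of $l$ is
$$[l]=\{j:u_j=u_l,\ S_{lj}<u_l+D_l\}.$$
By ultrametricity, the classes partition $I$, and the depth is constant on each class. The set $I_0$ is a class.

**Lemma 12.** *Let $\sigma_0=l$. For all $m\ge0$:*

*(a) $\mathbb P(\theta_i\le m)\lesssim m\beta\,e^{-\beta(S_{li}-u_l)}$ for $i\ne l$.*

*(b) $\mathbb P(\theta_F>m)\le2\exp\big(-m\,e^{-\beta(D(F)+C\kappa)}\big)$.*

*(c) $\mathbb P(\sigma_m=i)\lesssim\beta^Ce^{-\beta(u_i-u_l)}$.*

*(d) $\mathbb P(\sigma_m\notin[l])\le e^{C\kappa\beta}\,m\beta\,e^{-\beta D_l}+e^{-c\beta}$.*

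*Proof.* (a) Use Lemma 11 with $\theta=m$ and $F=\{l\}$. The last term vanishes, so $G(j)\lesssim G(l)\le m\beta e^{\beta u_l}$ for every $j$. By ultrametricity, any label path from $l$ to $i$ contains a jump $j\to j'$ with $S_{jj'}\ge S_{li}$. The expected number of such jumps satisfies the stated bound.

(b) We may assume $l\notin F$. Take $\theta=\theta_F\wedge m$, so that $G=0$ on $F$. Apply Lemma 11 with $R=\{i\}$. Only cuts containing both $i$ and $l$ contribute, so
$$G(i)\lesssim e^{\beta\min\{S(i,F),\,S(l,F)\}}\qquad(i\notin F).\tag{8}$$
Letting $m\to\infty$ gives $\mathbb E\,\theta_F\lesssim e^{\beta D(F)}$, from any history. Markov's inequality and iteration give (b).

We record a second consequence of (8). For $i,l\notin F$,
$$\mathbb P(\theta_i<\theta_F)\lesssim e^{-\beta(S(i,F)-S(l,F))}.\tag{9}$$
This is trivial unless $S(i,F)>S(l,F)$. In that case $S_{li}\ge S(i,F)$, and we count jumps as in (a).

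(c) Put $\mu(i)=\sup_me^{\beta(u_i-u_l)}\mathbb P(\sigma_m=i)$, so that $\mu(l)\le1$. Let $F\ni l$ be a proper subset, and choose $i\notin F$ with $S(i,F)-u_i=D(F)$. It suffices to show that $\mu(i)\lesssim\beta^2\max_F\mu$, since we can then add $i$ to $F$ and repeat.

Decompose $\{\sigma_m=i\}$ according to the last exit from $F$. Say this is a jump $j\to a$ that occurs $r$ steps before time $m$. Since $S_{ja}\ge S(a,F)$, the probability of this jump is
$$\lesssim\mu(j)\,\beta\,e^{\beta(u_l-S(a,F))}.$$
By (9) and (b), the rest of the event has conditional probability $\lesssim\min\{p,e^{-r/m_0}\}$, where
$$p=e^{-\beta(S(i,F)-S(a,F))},\qquad m_0=e^{\beta(D(F)+C\kappa)}.$$
Since $\log(1/p)=O(\beta)$, the sum of this minimum over $r\ge0$ is at most $C\beta m_0p$. Multiplying the bounds gives
$$\mathbb P(\sigma_m=i)\lesssim\beta^2e^{\beta(u_l-u_i)}\max_F\mu .$$

(d) If $j\notin[l]$, then either $S_{lj}\ge u_l+D_l$ or $u_j>u_l$. Use (a) in the first case and (c) in the second. ∎

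## 6. Descent and trapping

**Lemma 13.** *Let $[s,t]$ be a $(\beta,\kappa)$-interval.*

*(a) Let $F\supset I_0$ and $t_F=\beta^3e^{\beta(D(F)+C\kappa)}$. If $t-s\ge t_F+1$ and $W(Z_s)\le\beta^2$, then $Z$ visits $Q_F$ within time $t_F$, except with probability $3e^{-\Lambda\beta}$.*

*(b) If $t-s\ge\beta^2$ and $Z_s\in N_l$, then*
$$\mathbb P(Z_t\notin N_{[l]})\le e^{C\kappa\beta}(t-s)e^{-\beta D_l}+e^{-c\beta}.$$

*Proof.* Part (a) combines Lemma 9, Proposition 10 and Lemma 12(b).

For (b), suppose first that $t-s\le e^{\Lambda\beta}$. Lemma 4(b) takes $Z$ to $Q_l$. Start the label process there, and apply Lemma 12(d) at step $\bar k$. The remaining time $t-\tau_{\bar k}$ lies in $[\ell/2,2\ell]$ and is covered by Lemma 4(a).

If $t-s>e^{\Lambda\beta}$, the claim is trivial unless $l\in I_0$. In that case, take a final grid interval of length about $e^{\Lambda\beta}/2$. By (3), and by (a) with $F=I_0$, the process visits $Q_{I_0}$ in its first half, except with probability $e^{-c\beta}$. Now apply the case already proved. ∎

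For a nonincreasing schedule, *epoch $n$* is the time interval $\{u:n\le\beta_u<n+1\}$.

**Lemma 14 (trapping).** *Let the schedule be nonincreasing. Let $[s,t]$ be a grid interval of length at least $1$, with $\beta_s$ large and $Z_s\in N_l$. Let $\Delta_n$ be the length of the part of epoch $n$ in $[s,t]$, and let $\kappa_n\in[1/n,\kappa_0]$ bound the steps there. Then*
$$\mathbb P(Z_t\notin N_{[l]})\le e^{-c\beta_s}+\sum_ne^{Cn\kappa_n}\,\Delta_n\,e^{-nD_l}.$$

*Proof.* Whenever $\Delta_n\ge n^2+4$, remove between $1$ and $2$ time units from each end of that part of epoch $n$, so as to obtain an $(n,\kappa_n)$-interval. Apply Lemma 13(b) on it.

The rest of $[s,t]$ can be cut into blocks, of which $O(n^2)$ start in epoch $n$. By monotonicity, $\varepsilon\le1/n$ on each of these. By Lemma 4(a), each such block preserves $N_{[l]}$ except with probability $Ce^{-cn}$. Sum all the errors. ∎

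## 7. Proof of Theorem 1

Since $h_t=O(\varepsilon_t)$, we can take $\kappa_n=a/n$ for a constant $a\ge1$. In this section, constants may depend on $a$, and $\lesssim$ means an inequality up to a constant.

Define the *clock* $\vartheta(s,t)=\int_s^te^{-D\beta_u}du$. Call $I_*=\{i:D_i\ge D\}$ the set of *deep* minima. It contains $I_0$. For $l\in I_*$ and $Z_s\in N_l$, Lemma 14 gives
$$\mathbb P(Z_t\notin N_{[l]})\le e^{-c\beta_s}+C\,\vartheta(s,t)\,1_{\{l\notin I_0\}}.\tag{10}$$

### Necessity

Suppose $\vartheta(0,\infty)<\infty$, and choose $l$ with $D_l=D$. For a late grid time $s$, the right side of (10) is at most $1/2$ for all $t\ge s+1$. By Lemma 5(b), $\mathbb P(Z_s\in N_l)>0$. Since $U\ge u_*$ on $N_{[l]}$, it follows that $\liminf_t\mathbb P(U(X_t)\ge u_*)>0$.

### Sufficiency

Suppose $\vartheta(0,\infty)=\infty$. In epoch $n$, place as many consecutive grid intervals as possible with lengths in $[e^{nD}/n^2,\ e^{nD}/n^2+1]$. Call them *pieces*.

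A piece has clock length $\asymp n^{-2}$. The uncovered part of epoch $n$ has clock length $O(n^{-2})$. So the total uncovered clock length is finite.

Let $R$ be a nonempty union of non-global deep classes, and put $F=I_*\setminus R$.

**Step 1: one piece.** *Suppose $Z$ begins a piece of a late epoch $n$ in $N_R$, with equal probability for each class in $R$. Then it visits $N_F$ during the piece with probability at least $c/n^2$.*

Put $\beta=n$. By Lemma 4(b), except with probability $e^{-c\beta}$, the process reaches the core of its initial minimum within time $\beta$. Condition on this event, and start the label process there. Take
$$m=\lfloor e^{\beta D}/(2\beta^2\ell)\rfloor,\qquad\theta=\theta_F\wedge m .$$

If $l\in R$ and $j\in F$, then $S_{lj}\ge u_l+D$. Indeed, suppose not. Then $u_j<u_l$ would give $D_l<D$, while $u_j>u_l$ would give $D_j<D$, and $u_j=u_l$ would give $j\in[l]$.

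So, by Lemma 12(a) and (d), each class $\mathfrak a\subset R$ satisfies
$$\mathbb P(\sigma_k\in\mathfrak a,\ k<\theta)\ge c\qquad(k<m).$$
Hence some $j\in\mathfrak a$ has $G(j)\ge c\beta^{-2}e^{\beta(u_j+D)}$. For any other $j'\in\mathfrak a$, Lemma 11 gives $G(j)\lesssim G(j')+e^{\beta S_{jj'}}$. The last term is negligible, because $S_{jj'}<u_j+D$. With $u=\min_{j\in R}u_j$, we conclude that
$$\min_RG\ge c\beta^{-2}e^{\beta(u+D)} .$$

By (7), a lowest element of $R$ is joined to $I_0\subset F$ at height at most $u+D$. So $S_A\le u+D$ whenever $R\subset A\subset F^c$. Since $G=0$ on $F$, Lemma 11 now gives
$$c\beta^{-2}\le\mathbb P(\sigma_\theta\notin R)\le\mathbb P(\theta_F\le m)+\mathbb P(\sigma_m\notin I_*).$$

To bound the last term, choose $D'$ with $D(I_*)<D'<D$, and consider the last $\lfloor e^{\beta D'}\rfloor$ steps. By Lemma 12(b), the label hits $I_*$ during these steps. By Lemma 12(d), it then ends in the class it has hit. Each statement fails with probability at most $e^{-c\beta}$.

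Thus $\mathbb P(\theta_F\le m)\ge c\beta^{-2}$, and (R3) completes Step 1.

**Step 2: mass reaches a new class.** *Let $s$ be a late grid time with $\mathbb P(Z_s\in N_{\mathfrak a})\ge p$ for every class $\mathfrak a\subset R$. Then at some later grid time $t$, each class in $R$, and at least one class in $F$, has probability at least $cp$.*

Fix a small constant $\vartheta_0$, and choose $t$ with $\vartheta_0/2\le\vartheta(s,t)\le\vartheta_0$. The right side of (10) is then at most $1/2$ on every grid subinterval of length at least $1$. This proves the claim for the classes in $R$.

Let $\tau$ be the time of the first visit to $N_F$ at or after $s$. By (10), it suffices to show that $\mathbb P(\tau\le t-1)\ge cp$. We may assume this probability is at most $p/4$.

Then, for each piece $[s',t']\subset[s+1,t-1]$ and each class $\mathfrak a\subset R$,
$$\mathbb P(Z_{s'}\in N_{\mathfrak a},\ \tau>s')\ge p/4 .$$
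Apply Step 1 to the equal mixture of the corresponding conditional laws. This gives
$$\mathbb P(s'<\tau\le t')\ge cp\,\vartheta(s',t').$$
For late $s$, these pieces have total clock length at least $\vartheta_0/4$. Summing over them proves Step 2.

**Step 3: conclusion.** At the end of every sufficiently late piece, some deep class has probability at least $c$. This follows from (3), Lemma 13(a) with $F=I_*$, and (10).

After at most $|I|$ applications of Step 2, the class $I_0$ is reached. So $\mathbb P(Z_t\in N_{I_0})\ge c$ at arbitrarily late grid times, with $c$ independent of $Z_0$.

Let $\Omega_0$ be the event that $Z$ visits $N_{I_0}$ at arbitrarily late times. By the reverse Fatou lemma, $\mathbb P(\Omega_0)\ge c$. The same argument applies from any grid time $s$, so $\mathbb P(\Omega_0\mid\mathcal F_s)\ge c$. Lévy's zero–one law gives $\mathbb P(\Omega_0)=1$.

Apply (10) at the first visit to $N_{I_0}$ after $s$. This gives $\liminf_t\mathbb P(Z_t\in N_{I_0})\ge1-e^{-c\beta_s}$. Letting $s\to\infty$, we get $\mathbb P(Z_t\in N_{I_0})\to1$.

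Finally, apply Lemma 4(a) on an interval of large bounded length ending at $t$. It shows that $W(Z_t)\to0$ in probability, and hence so does $U(X_t)$. ∎

## 8. Proof of Theorem 2

Fix $\kappa$ slightly larger than $\bar h$, and put $\beta=(\log t)/E$. By (7) and the hypothesis $E>D+C\bar h$, the time $t_{I_0}$ of Lemma 13(a) is $o(t)$. Choose a grid time $s$ with $t-s\in[2t_{I_0},2t_{I_0}+1]$. For large $t$, the interval $[s,t]$ is a $(\beta,\kappa)$-interval.

By (3), $\mathbb P(W(Z_s)>\beta^2)\le e^{-\Lambda\beta}$ for large $t$. By Lemma 13(a), $Z$ visits $Q_{I_0}$ in the first half of $[s,t]$, except with probability $O(e^{-\Lambda\beta})$. Start the label process at that visit. Lemma 12(c) gives
$$\mathbb P(\sigma_{\bar k}=j)\lesssim\beta^Ce^{-\beta u_j}.\tag{11}$$
On the good event of (R3), the remaining time $t'=t-\tau_{\bar k}$ lies in $[\ell/2,2\ell]$.

By (11), $\sigma_{\bar k}\in I_0$ with probability tending to $1$. Lemma 4(a) then gives $U(X_t)\to0$ in probability.

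**Upper bound.** Start from $Q_j$. By Lemma 8 and (4), the probability that $U>\delta$ after time $t'$ is
$$\lesssim e^{\beta u_j}\pi(U>\delta-C\kappa)+e^{-\Lambda\beta}\ \lesssim\ \beta^Ce^{-\beta(\delta-u_j)}.$$
Together with (11), this gives $\mathbb P(U(X_t)>\delta)\lesssim\beta^Ce^{-\beta\delta}$.

**Lower bound.** Let $o\in I_0$. The component of $\{H<v_*\}$ containing $z_o$ has no other critical point, because every $S_{oj}$ with $j\ne o$ is a positive critical value. Since $H$ is nonincreasing along the flow $\psi$, and $W$ is a strict Lyapunov function, the flow converges to $z_o$ throughout this component.

Choose a small $\Theta$-invariant closed ball $\mathcal B$ in this component on which
$$\delta+C_1\kappa<U\le H<\delta+(C_1+1)\kappa .$$
Here $C_1$ is large enough that the neighborhood of $\mathcal B$ in Lemma 8 lies in $\{U>\delta\}$. Such a ball exists because $\delta+C\bar h<v_*$.

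From $\mathcal B$, the constant-temperature diffusion follows the flow into $N_o$ in bounded time, with probability tending to $1$. By Lemma 4(b), it lies in $Q_o$ at time $t'-1$ with probability at least $1/3$. Time reversal gives
$$\mathbf P_\pi(Z_0\in Q_o,\ Z_{t'-1}\in\mathcal B)\ge\pi(\mathcal B)/3\gtrsim e^{-\beta\delta}.$$
By (4), $\mathbf P_z(Z_{t'}\in\mathcal B)\gtrsim e^{-\beta\delta}$ for every $z\in Q_o$. Lemma 8 and (11) then give $\mathbb P(U(X_t)>\delta)\gtrsim e^{-\beta\delta}$.

Substitute $\beta=(\log t)/E$ in both bounds, and let $\kappa\downarrow\bar h$. ∎

## 9. Proof of Theorem 3

Fix a small $\kappa>h$, and put $\eta=C_2\kappa$ for a large constant $C_2$. We prove both bounds with $C\kappa$ in place of $Ch$, and then let $\kappa\downarrow h$.

### Part (i)

Put $\lambda_n=(1+\kappa/4)^n(\log T)/(2D)$. Let $n_1$ be the first index with $\lambda_{n_1}\ge C_1\log T$, where $C_1$ is a large constant fixed before $C_2$. The index $n_1$ does not depend on $T$.

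Let $s_n$ be the first grid time at which $\beta_t\ge\lambda_n$. For large $T$ and $n\le n_1$:

- $[s_n,s_{n+2}]$ is a $(\lambda_n,\kappa)$-interval;
- $s_{n+1}-s_n=T^{1-o(1)}$, and $s_{n+2}=T/2+o(T)$;
- for $\beta=\lambda_n$, we have $T^{1+\alpha}\le e^{\Lambda\beta}$, and $\lesssim$ hides a factor of at most $T^{C\kappa}$.

Let $\mathcal E_n$ be the event that $Z$ visits $2Q_{I_0}$ during $[s_n,s_{n+1}]$, with the cores taken at $\beta=\lambda_n$. Since $e^{\lambda_0D}=\sqrt T$, (3) and Lemma 13(a) give $\mathbb P(\mathcal E_0^c)=O(T^{-\alpha})$.

On $\mathcal E_n$, start the label process at the first such visit, with $\beta=\lambda_n$ and initial label $o\in I_0$. Run it until $s_{n+2}$. Let
$$F=\{i:\beta D_i>(1-\eta)\log T\}\supset I_0 .$$
By (7), $e^{\beta D(F)}\le T^{1-\eta}$. By Lemma 12(b), the label lies in $F$ at some step that takes place in $[s_{n+1},s_{n+2}]$, except with probability $2\exp(-T^{\eta-C\kappa-o(1)})$. This is negligible if $C_2$ is large.

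A non-global $i\in F$ satisfies $S_{oi}\ge u_i+D_i\ge(1+\alpha)D_i$. By Lemma 12(a), the probability of hitting it during the run is
$$\lesssim Te^{-\beta(1+\alpha)D_i}\le T^{1-(1+\alpha)(1-\eta)}.$$
Outside these events and the exceptional event of (R3), $Z$ visits a global core during $[s_{n+1},s_{n+2}]$. That core lies in the doubled core for $\lambda_{n+1}$. Hence $\mathbb P(\mathcal E_n\setminus\mathcal E_{n+1})\le T^{-\alpha+C\kappa}$, and so
$$\mathbb P(\mathcal E_{n_1}^c)\le T^{-\alpha+C\kappa+o(1)} .$$

After the visit in $\mathcal E_{n_1}$, we have $\beta_t\ge C_1\log T$. By Lemma 4(a), the process lies in $N_{I_0}$ at the first grid time after $3T/4$, except with probability $2T^{1-cC_1}\le2T^{-\alpha}$.

From then on, $\beta_t\ge(\log T)^{3/2}$. A last application of Lemma 4(a) gives $U(X_T)\le\delta$, except with probability smaller than any power of $1/T$. This proves (i).

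### Part (ii)

Write $I_0=\{o\}$ and $S=u_i+D_i$. Let
$$J=\{l\ne o:D_l\ge D_i\}.$$
This is a union of classes that contains $i$, and $U>\delta$ on $N_J$. We bound $\mathbb P(Z_T\in N_J)$ from below.

**Step 1: the landscape.** For every $l\ne o$, we claim that
$$u_l\ge\alpha(S_{lo}-u_l),\qquad\text{with equality only if }D_l=S_{lo}-u_l.\tag{12}$$
Let $j$ be a lowest element of $\{j:S_{lj}<S_{lo}\}$, and choose $j=l$ if possible. By ultrametricity, $D_j=S_{lo}-u_j$. Therefore $(1+\alpha)u_l\ge(1+\alpha)u_j\ge\alpha S_{lo}$, and equality throughout forces $j=l$. This proves (12).

Taking $l=i$ in (12) gives $S_{io}\le S$, and hence $S_{io}=S$. We also have
$$\min(S_{lo},S)-u_l<D_i\qquad(l\notin J\cup\{o\}).\tag{13}$$
If (13) failed, then $u_i\ge u_l\ge\alpha(S_{lo}-u_l)\ge\alpha D_i=u_i$. The equality case of (12) would give $D_l=D_i$, contradicting $l\notin J$.

**Step 2: falling into a trap.** Start the label process at $o$, and take
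$$m=\lfloor e^{\beta(D_i-\eta)}/(2\ell)\rfloor,\qquad\theta=\theta_J\wedge m .$$
We claim that
$$\mathbb P(\theta_J\le m)\gtrsim e^{-\beta(u_i+\eta)}.\tag{14}$$
We may assume the left side is at most $1/4$. By Lemma 12(c), $\mathbb P(\sigma_k=o)\ge3/4$ for all $k$. So $G(o)\ge m\beta/2$.

If $o\in A\subset J^c$, then $S_A\le S$, and $S_A\le S_{lo}$ for every $l\notin A$. Lemmas 11 and 12(c) therefore give
$$e^{\beta(D_i-\eta)}\lesssim e^{\beta S}\,\mathbb P(\theta_J\le m)+\beta^C\sum_{l\notin J\cup\{o\}}e^{\beta(\min(S_{lo},S)-u_l)} .$$
By (13), the last term can be absorbed into the left side when $\kappa$ is small. This proves (14).

**Step 3: an arbitrary schedule.** Fix a large $n_0=n_0(\kappa,\bar\varepsilon)\ge1/\kappa$. Call an epoch $n\ge n_0$ *long* if its part in $[0,T]$ has length at least $e^{n(D_i-\eta)}$.

Since $\sum_ne^{-n(\eta-C\kappa)}$ converges, Lemma 14 has the following consequence when $n_0$ is large.

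> $(*)$ Suppose $Z$ is in $N_J$ at a grid time $s\le T-1$ with $\beta_s\ge n_0$. Suppose each epoch $n$ occupies at most $e^{n(D_i-\eta)}$ of $[s,T]$. Then $Z_T\in N_J$ with probability at least $1/2$.

*Suppose there is a long epoch.* Let $n$ be the last one, and put $\beta=n$. Then $\beta\le(\log T)/(D_i-\eta)$. Take the final stretch of length $e^{\beta(D_i-\eta)}$ of this epoch within $[0,T]$. Trim between $1$ and $2$ time units from each end to obtain a $(\beta,\kappa)$-interval.

By (7), $D(J\cup\{o\})<D_i$. So, by (3) and Lemma 13(a), $Z$ visits $Q_J\cup Q_o$ in the first quarter of this interval with probability at least $1/2$. If it visits $Q_o$, apply (14) and (R3).

In either case, $Z$ visits $Q_J$ during the interval with probability $\gtrsim e^{-\beta(u_i+\eta)}$. By $(*)$,
$$\mathbb P(Z_T\in N_J)\ge e^{-\beta(u_i+C\kappa)}\ge T^{-(u_i+C\kappa)/(D_i-\eta)}\ge T^{-\alpha-C'\kappa}.$$

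*Suppose there is no long epoch.* Let $t^*=\sup\{t\le T:\beta_t<n_0\}$, with $\sup\emptyset=0$, and let $t_1$ be as in Lemma 5(b). Put $s=0$ if $t^*\le t_1+2$. Otherwise, let $s$ be a grid time in $[t^*-2,t^*-1]$.

Then $\mathbb P(Z_s\in N_i)$ is bounded below, independently of $T$, the grid and the schedule. In the first case this holds because $Z_0=z_i$. In the second it follows from Lemma 5(b).

If $T\le t^*+3$, Lemma 5(a) carries such a bound to time $T$. Otherwise, it carries it to a grid time in $[t^*+1,t^*+2]$, and $(*)$ carries it from there to $T$. So in this case $\mathbb P(Z_T\in N_J)$ is bounded below by a positive constant. ∎

## References

[Ca] O. Catoni, Rough large deviation estimates for simulated annealing: application to exponential schedules, *Ann. Probab.* 20 (1992).

[CHS] T.-S. Chiang, C.-R. Hwang, S.-J. Sheu, Diffusion for global optimization in $\mathbb R^n$, *SIAM J. Control Optim.* 25 (1987).

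[CK] D. P. Connors, P. R. Kumar, Simulated annealing type Markov chains and their order balance equations, *SIAM J. Control Optim.* 27 (1989).

[DM] F. Delarue, S. Menozzi, Density estimates for a random noise propagating through a chain of differential equations, *J. Funct. Anal.* 259 (2010), 1577–1630.

[FW] M. I. Freidlin, A. D. Wentzell, *Random Perturbations of Dynamical Systems*, Springer.

[GW] A. Guillin, F.-Y. Wang, Degenerate Fokker–Planck equations: Bismut formula, gradient estimate and Harnack inequality, *J. Differential Equations* 253 (2012).

[Ha] B. Hajek, Cooling schedules for optimal annealing, *Math. Oper. Res.* 13 (1988).

[HKS] R. Holley, S. Kusuoka, D. Stroock, Asymptotics of the spectral gap with applications to the theory of simulated annealing, *J. Funct. Anal.* 83 (1989).

[HTW] X. He, X. Tan, R. Wu, Convergence of simulated annealing using kinetic Langevin dynamics, arXiv:2206.06179.

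[JM] L. Journel, P. Monmarché, Convergence of the kinetic annealing for general potentials, arXiv:2107.11619.

[KM] I. Kontoyiannis, S. Meyn, Fast PAC global optimization via restarted Langevin: exploration, exploitation, and degenerate cooling, arXiv:2609.06196.

[LZ] T. Lyons, W. Zheng, A crossing estimate for the canonical process on a Dirichlet space and a tightness result, *Astérisque* 157–158 (1988).

[Ma] D. Márquez, Convergence rates for annealing diffusion processes, *Ann. Appl. Probab.* 7 (1997), 1118–1139.

[Mi] L. Miclo, Recuit simulé sur $\mathbb R^n$. Étude de l'évolution de l'énergie libre, *Ann. Inst. H. Poincaré Probab. Statist.* 28 (1992).

[Mo1] P. Monmarché, Piecewise deterministic simulated annealing, *ALEA* 13 (2016), 357–398.

[Mo2] P. Monmarché, Hypocoercivity in metastable settings and kinetic simulated annealing, *Probab. Theory Related Fields* 172 (2018).

[Tr] A. Trouvé, Rough large deviation estimates for the optimal convergence speed exponent of generalized simulated annealing algorithms, *Ann. Inst. H. Poincaré Probab. Statist.* 32 (1996), 299–348.

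[Ts] J. N. Tsitsiklis, Markov chains with rare transitions and simulated annealing, *Math. Oper. Res.* 14 (1989).

[TWZ] W. Tang, Y. Wu, X. Y. Zhou, Discrete-time simulated annealing: a convergence analysis via the Eyring–Kramers law (2024); see also Tang and Zhou, arXiv:2102.02339.

[WZ1] Y. Wang, L. Zhu, Global convergence of third-order Langevin dynamics for non-convex optimization via simulated annealing, arXiv:2609.28611.

[WZ2] Y. Wang, L. Zhu, Non-convex optimization in singular loss landscapes: selection of minimizers and simulated annealing, arXiv:2612.04186.
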